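\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A short proof of higher integrability]{A short proof of higher integrability for nonlinear nonlocal equations with irregular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nowak's $H^{s,p}$ estimate for nonlinear nonlocal equations. For translation invariant equations, local boundedness alone yields a mean value inequality for the $s$-gradient. The estimate then follows by replacing the solution, on an entire superlevel set of a maximal function, by a solution of such an equation. No H\"older regularity, good-$\lambda$ iteration or theory of Bessel potentials is needed.
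\end{abstract}

\maketitle

\section{Introduction}
\subsection{Basic setting and main result}
Let $s\in(0,1)$, $n>2s$, and let $\Omega\subset\R^n$ be open. The subject of this paper is the equation
\begin{equation}\label{eq}
L_A^\Phi u=F\quad\text{in }\Omega,
\end{equation}
whose two sides stand for
\begin{align*}
L_A^\Phi u(x)&=p.v.\int_{\R^n}\frac{A(x,y)\,\Phi(u(x)-u(y))}{|x-y|^{n+2s}}\,dy,\\
F(x)&=p.v.\int_{\R^n}\frac{g(x,y)}{|x-y|^{n+2s}}\,dy+f(x).
\end{align*}
We work in the setting of \cite{N}. Given $\lambda\ge1$, let $\mathcal L_0(\lambda)$ consist of the symmetric measurable functions $A$ on $\R^n\times\R^n$ with $\lambda^{-1}\le A\le\lambda$ a.e. The coefficient $A$ lies in this class and is continuous in the diagonal direction:
\begin{equation}\label{cont}
\lim_{h\to0}\sup_{x,y\in K}|A(x+h,y+h)-A(x,y)|=0\quad\text{for all compact }K\subset\Omega.
\end{equation}
The nonlinearity $\Phi:\R\to\R$ is always assumed to satisfy
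\begin{equation}\label{Phi}
\Phi(0)=0,\qquad \lambda^{-1}\le\frac{\Phi(t)-\Phi(t')}{t-t'}\le\lambda\quad\text{for }t\ne t'.
\end{equation}
We abbreviate $Du(x,y)=u(x)-u(y)$ and $d\mu=|x-y|^{-n-2s}\,dy\,dx$.

\begin{defin}
The $s$-gradients of measurable functions $g$ on $\R^n\times\R^n$ and $u$ on $\R^n$ are
$$\nabla^sg(x)=\left(\int_{\R^n}\frac{g(x,y)^2}{|x-y|^{n+2s}}\,dy\right)^{1/2},\qquad \nabla^su=\nabla^s(Du).$$
We write $u\in H^{s,p}(\Omega|\R^n)$ if $u,\nabla^su\in L^p(\Omega)$, and $u\in H^{s,p}_{loc}(\Omega|\R^n)$ if $u,\nabla^su\in L^p_{loc}(\Omega)$.
\end{defin}

\begin{defin}
A function $u\in H^{s,2}_{loc}(\Omega|\R^n)$ is a weak solution of \eqref{eq} if
$$\E_A^\Phi(u,\varphi):=\iint A\,\Phi(Du)\,D\varphi\,d\mu=\iint g\,D\varphi\,d\mu+\int_\Omega f\varphi\,dx$$
for every $\varphi\in H^{s,2}(\Omega|\R^n)$ with compact support in $\Omega$.
\end{defin}

Our purpose is to give a simpler proof of the following result of Nowak \cite[Theorem 1.1]{N}.

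\begin{theorem}\label{main}
Let $p\in(2,\infty)$ and $q=\frac{np}{n+sp}$. Suppose that $A\in\mathcal L_0(\lambda)$ satisfies \eqref{cont} and that $\Phi$ satisfies \eqref{Phi}. Let $f\in L^q_{loc}(\Omega)$, and let $g$ be measurable with $|g|$ symmetric and $\nabla^sg\in L^p_{loc}(\Omega)$. Then every weak solution $u$ of \eqref{eq} belongs to $H^{s,p}_{loc}(\Omega|\R^n)$, and for open sets $U\Subset V\Subset\Omega$,
\begin{equation}\label{est}
\|\nabla^su\|_{L^p(U)}\le C\left(\|f\|_{L^q(V)}+\|\nabla^sg\|_{L^p(V)}+\|\nabla^su\|_{L^2(V)}\right).
\end{equation}
The constant depends only on $p,n,s,\lambda,U,V$ and on the modulus
$$\omega(\rho)=\sup\big\{|A(x+h,y+h)-A(x,y)| : |h|\le\rho,\ x,y,x+h,y+h\in V\big\}.$$
\end{theorem}

\begin{remark}
The assumptions on the data are slightly weaker than in \cite{N}. There $q$ is replaced by $p_\star=\max\{q,2\}$, and that form of \eqref{est} follows from ours by H\"older's inequality. Also, $g$ is taken to be symmetric in \cite{N}. We require this only of $|g|$, so as to include antisymmetric data such as $g=Dg_1$.
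\end{remark}

\begin{remark}
The modulus $\omega$ is not listed among the parameters of $C$ in \cite{N}. It has to be included, since the estimate is false with a constant independent of $\omega$. We show this in Appendix \ref{app}, which plays no part in the proof of the theorem.
\end{remark}

The local model for Theorem \ref{main} is the $W^{1,p}$ estimate for divergence form equations with continuous coefficients. Proofs of such estimates by comparison with a homogeneous equation go back to Iwaniec \cite{I} and to Caffarelli and Peral \cite{CP}. Nowak adapted the method of \cite{CP} first to linear translation invariant nonlocal equations \cite{N1} and then to \eqref{eq}. The proof in \cite{N} combines a Vitali covering argument and an iteration over level sets with the $C^{s+\gamma}$ estimate of \cite{N2}. That estimate in turn rests on an iteration in Besov spaces modelled on \cite{BLS}, followed by a perturbation argument of its own.

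Among later works, \cite{N3} and \cite{BK} obtain Sobolev--Slobodeckij regularity for coefficients of vanishing or small mean oscillation. Closest to Theorem \ref{main} is the recent $H^{s,p}$ estimate of Li, Wang and Zhou \cite{LWZ} for linear equations with coefficients of small mean oscillation. They streamline the good-$\lambda$ step, but still rely on Vitali's lemma and on \cite{N2}.

\subsection{Approach}
The proof rests on two observations.

First, H\"older estimates are not needed to bound the $s$-gradient of a solution $v$ of a homogeneous translation invariant equation. Each difference $v(\cdot+h)-v$ solves a linear equation with measurable coefficient, so it is bounded by a weighted mean of its absolute value. Since $\nabla^sv$ is a norm of these differences with respect to $h$, it inherits the same bound (Proposition \ref{mean}).

Second, this mean value inequality makes a covering argument unnecessary. Roughly speaking, let $O$ be the open set where the maximal function $\M\nabla^su$ exceeds $t$, and let $v$ solve the homogeneous equation in all of $O$, with $v=u$ outside. At $x\in O$, apply the mean value inequality on the largest ball about $x$ contained in $O$. This ball touches a point where all means of $\nabla^su$ are at most $t$, so
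$$\nabla^su\le Ct+C\M\nabla^s(u-v).$$
The energy estimate controls the last term in $L^2$ by the data on $O$, and one integration in $t$ gives \eqref{est}.

Several ingredients are well known. Lemma \ref{DG} is De Giorgi's local boundedness estimate in nonlocal form, see \cite{DKP,KMS}, and Lemma \ref{Dir} is Zarantonello's contraction argument \cite{Z}. We prove both. Linearizing the equation for differences is classical; for nonlocal equations see \cite{CS,BLS,N2}. Modifying a function where the maximal function of its gradient is large is the idea of Lipschitz truncation \cite{AF,L}. A single comparison function per level, constructed by penalization, is used in \cite{DKM} for second order estimates for local equations. The truncated integration over levels is standard, cf.\ \cite{AM}. Beyond basic measure theory and Hilbert space theory, we use without proof only the $L^2$ maximal theorem and the fractional Sobolev inequality.

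\section{Preliminaries}
\subsection{Some notation}
We write $B_r(x_0)$ for open balls, $B_r=B_r(0)$, and $|E|$ for Lebesgue measure. Integrals and norms without a domain are over the whole space. The constant $C$ may change from line to line. The form $\E_b^\Phi$ is defined as above for any bounded measurable coefficient $b$, and is denoted by $\E_b$ when $\Phi(t)=t$.

\subsection{Some tools from real analysis}
For a locally integrable $G\ge0$, let $\M G(x)=\sup_{\rho>0}|B_\rho|^{-1}\int_{B_\rho(x)}G$. This function is lower semicontinuous, $G\le\M G$ a.e., and $\|\M G\|_{L^2}\le C(n)\|G\|_{L^2}$, see \cite[Chapter I]{S}. Local means and tails are handled together by the weight
$$P_r(y)=r^{-n}(1+|y|/r)^{-n-2s}.$$
The triangle inequality and a summation over dyadic annuli give, respectively,
\begin{equation}\label{P}
P_r(y+z)\le CP_r(y)\ \text{ for }|z|\le3r,\qquad P_r*G\le C\M G,
\end{equation}
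at every point, with $C=C(n,s)$.

\subsection{Fractional Sobolev spaces}
Put $[\varphi]=\|\nabla^s\varphi\|_{L^2}$. For a bounded open set $O$, let $W_0^{s,2}(O)$ consist of all $\varphi\in L^2(\R^n)$ with $[\varphi]<\infty$ that vanish outside $O$. For such $\varphi$, the Sobolev inequality \cite[Theorem 6.5]{DPV} and H\"older's inequality give
\begin{equation}\label{Sob}
\|\varphi\|_{L^{2n/(n-2s)}}\le C[\varphi],\qquad \|\varphi\|_{L^2}\le C\,|\{\varphi\ne0\}|^{s/n}[\varphi],
\end{equation}
with $C=C(n,s)$. In particular, $W_0^{s,2}(O)$ is a Hilbert space with norm $[\,\cdot\,]$. Since $D\varphi(x,y)=0$ unless $x\in O$ or $y\in O$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{pair}
\iint|g|\,|D\varphi|\,d\mu\le2\|\nabla^sg\|_{L^2(O)}[\varphi]\quad\text{if $|g|$ is symmetric}.
\end{equation}

\begin{defin}
Let $\Lambda\ge1$. A measurable function $b$ on $\R^n\times\R^n$, not necessarily symmetric, is \emph{$\Lambda$-elliptic on $O$} if $0\le b\le\Lambda$ a.e.\ and $[\varphi]^2\le\Lambda\,\E_b(\varphi,\varphi)$ for all $\varphi\in W_0^{s,2}(O)$.
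\end{defin}

As $\nabla^su$ is under control only inside $\Omega$, we compare with kernels of finite range. Let $\mathcal T(\lambda,\ell)$ be the class of measurable coefficients $a=a(x-y)$ with $\lambda^{-1}\le a\le\lambda$ a.e.\ in $B_\ell$ and $a=0$ outside $B_\ell$. By \eqref{Sob}, there is $\ell_0=\ell_0(n,s)\ge2$ such that for $\ell\ge\ell_0$ and $\varphi\in W_0^{s,2}(B_1)$,
$$\iint_{|x-y|\ge\ell}(D\varphi)^2d\mu\le C\ell^{-2s}\|\varphi\|_{L^2}^2\le\tfrac12[\varphi]^2 .$$
Hence for $\ell\ge\ell_0$, every $a\in\mathcal T(\lambda,\ell)$ is $2\lambda$-elliptic on $B_1$ and on its open subsets.

\section{Some preliminary estimates}
\subsection{Local boundedness}
The following standard estimate is all the regularity theory we need.

\begin{lemma}\label{DG}
Let $b$ be $\Lambda$-elliptic on $B_{2r}(x_0)$. If $w\in H^{s,2}(B_{2r}(x_0)|\R^n)$ satisfies $\E_b(w,\varphi)=0$ for all $\varphi\in W_0^{s,2}(B_{2r}(x_0))$, then
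$$\|w\|_{L^\infty(B_r(x_0))}\le C\,(P_r*|w|)(x_0),\qquad C=C(n,s,\Lambda).$$
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{L2}
\|w\|_{L^\infty(B_r(x_0))}\le Cr^{-n/2}\|w\|_{L^2(B_{2r}(x_0))}+(P_r*|w|)(x_0).
\end{equation}
By scaling and linearity, we may take $x_0=0$, $r=1$, and it suffices to find $\delta=\delta(n,s,\Lambda)>0$ such that $\int|w|P_1\le1$ and $\int_{B_2}w^2\le\delta$ imply $w\le1$ a.e.\ in $B_1$. For $j\ge0$ put
$$r_j=1+2^{-j},\qquad z_j=(w-1+2^{-j})_+,\qquad Y_j=\int_{B_{r_j}}z_j^2\,dx.$$
Fix $j$ and write $z=z_{j+1}$, $B=B_{r_j}$. Since $z_j>2^{-j-1}$ where $z>0$,
$$|B\cap\{z>0\}|\le4^{j+1}Y_j,\qquad\int_B(z+z^2)\,dx\le2^{j+2}Y_j .$$
Let $0\le\eta\le1$ be $2^{j+2}$-Lipschitz, equal to $1$ on $B_{r_{j+1}}$ and to $0$ outside $B_{r_j-2^{-j-2}}$. We test with $\eta^2z$ and use the pointwise relation
$$Dw\,D(\eta^2z)\ge Dz\,D(\eta^2z)=(D(\eta z))^2-z(x)z(y)(D\eta)^2$$
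to obtain
$$[\eta z]^2\le\Lambda^2\iint z(x)z(y)(D\eta)^2d\mu\le C4^j\int_Bz^2\,dx+C2^{(n+2s)j}\int_Bz\,dx .$$
In the last step we used $2z(x)z(y)\le z(x)^2+z(y)^2$ on $B\times B$. For $x\in\operatorname{supp}\eta$ and $y\notin B$ we used $1+|y|\le2^{j+4}|x-y|$ and $\int zP_1\le1$. Now \eqref{Sob} gives
$$Y_{j+1}\le\|\eta z\|_{L^2}^2\le C_12^{(n+5)j}\,Y_j^{1+2s/n}.$$
Define $\theta\in(0,1)$ and $\delta$ by $\theta^{2s/n}=2^{-n-5}$ and $C_1\delta^{2s/n}=\theta$. By induction $Y_j\le\delta\theta^j\to0$. Thus $w\le1$ a.e.\ in $B_1$, and \eqref{L2} follows.

To remove the $L^2$ norm, let again $x_0=0$, $r=1$, and assume $I:=\int|w|P_1<\infty$. Put $d(x)=2-|x|$ and $S=\|d^nw\|_{L^\infty(B_2)}$. For $x\in B_2$ and $\rho=d(x)/4$ we have $2\rho\le d\le6\rho$ on $B_{2\rho}(x)$, and $\rho^nP_\rho\le P_1$. So \eqref{L2} and \eqref{P} yield
$$\|d^nw\|_{L^\infty(B_\rho(x))}\le C\Big(\rho^n\int_{B_{2\rho}(x)}w^2\Big)^{1/2}+CI .$$
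This shows first that $S<\infty$, and then that $S\le C(SI)^{1/2}+CI$. Hence $S\le CI$.
\end{proof}

\subsection{A mean value inequality for the $s$-gradient}
For translation invariant equations, the same estimate holds with $\nabla^sv$ in place of $|w|$.

\begin{proposition}\label{mean}
Let $\ell\ge\ell_0$, $a\in\mathcal T(\lambda,\ell)$ and $B_{3r}(x_0)\subset B_1$, and let $\chi$ be the indicator function of $B_{2\ell}$. If $v\in H^{s,2}(B_{2\ell}|\R^n)$ satisfies $\E_a^\Phi(v,\varphi)=0$ for all $\varphi\in W_0^{s,2}(B_{3r}(x_0))$, then
$$\|\nabla^sv\|_{L^\infty(B_r(x_0))}\le C\,\big(P_r*(\chi\nabla^sv)\big)(x_0),\qquad C=C(n,s,\lambda).$$
\end{proposition}

\begin{proof}
Let $\tilde v$ be either a constant or a translate $v(\cdot+h)$ with $|h|<r$. Then $\tilde v$ solves the same equation as $v$ in $B_{2r}(x_0)$. Hence Lemma \ref{DG} applies to $v-\tilde v$, with the $2\lambda^2$-elliptic coefficient
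$$b=a\,\frac{\Phi(Dv)-\Phi(D\tilde v)}{Dv-D\tilde v},$$
where the quotient is read as $1$ if its denominator vanishes. The lemma applies to $\chi\,(v-\tilde v)$ as well, because $b\,D\varphi$ vanishes outside $B_{\ell+1}\times B_{\ell+1}$ for every test function $\varphi$.

\emph{Short differences.} By the above and Fubini's theorem, for a.e.\ $x\in B_r(x_0)$ we have
$$|v(x)-v(x+h)|\le C\int_{B_{2\ell}}|v(y)-v(y+h)|\,P_r(x_0-y)\,dy\quad\text{for a.e.\ }h\in B_r.$$
Taking norms in $L^2(B_r,|h|^{-n-2s}dh)$ and using Minkowski's inequality, we get
$$\left(\int_{B_r(x)}\frac{(v(x)-v(y))^2}{|x-y|^{n+2s}}\,dy\right)^{1/2}\le C\,\big(P_r*(\chi\nabla^sv)\big)(x_0).$$

\emph{Long differences.} Fix $z\in B_r(x_0)$ and take $\tilde v\equiv v(z)$. Since $\int P_r=C(n,s)$ and $P_r(x_0-y)\le Cr^{2s}|z-y|^{-n-2s}$, Lemma \ref{DG} and the Cauchy--Schwarz inequality give
$$\|v-v(z)\|_{L^\infty(B_r(x_0))}\le C\int|v(y)-v(z)|\,P_r(x_0-y)\,dy\le Cr^s\,\nabla^sv(z).$$
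If $x\in B_r(x_0)$ and $|x-y|\ge r$, then $|z-y|\le3|x-y|$. Thus for a.e.\ $x\in B_r(x_0)$,
$$\left(\int_{\R^n\setminus B_r(x)}\frac{(v(x)-v(y))^2}{|x-y|^{n+2s}}\,dy\right)^{1/2}\le C\frac{|v(x)-v(z)|}{r^s}+C\nabla^sv(z)\le C\nabla^sv(z).$$
Finally, $\inf_{z\in B_r(x_0)}\nabla^sv(z)\le C\big(P_r*(\chi\nabla^sv)\big)(x_0)$, since $P_r\ge2^{-n-2s}r^{-n}$ on $B_r$.
\end{proof}

\section{The Dirichlet problem}
Comparison functions are supplied by the next lemma, which requires no regularity of the open set.

\begin{lemma}\label{Dir}
Let $b$ be $\Lambda$-elliptic on a bounded open set $O$, and let $u\in H^{s,2}(O|\R^n)$. Then there is $w\in W_0^{s,2}(O)$ such that
$$\E_b^\Phi(u-w,\varphi)=0\ \text{ for all }\varphi\in W_0^{s,2}(O),\qquad [w]^2\le\lambda\Lambda\,\E_b^\Phi(u,w).$$
\end{lemma}

\begin{proof}
By \eqref{pair} and the Riesz representation theorem, $\langle Tw,\varphi\rangle=-\E_b^\Phi(u-w,\varphi)$ defines a map $T$ of $W_0^{s,2}(O)$ into itself. With $L=\lambda\Lambda$, condition \eqref{Phi} gives
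$$[Tw-Tw']\le L[w-w'],\qquad\langle Tw-Tw',w-w'\rangle\ge L^{-1}[w-w']^2 .$$
Expanding the square shows that $w\mapsto w-L^{-3}Tw$ is a contraction with constant $(1-L^{-4})^{1/2}$. Its fixed point satisfies $Tw=0$, and the second inequality with $w'=0$ is the asserted bound.
\end{proof}

\section{Higher integrability of $\nabla^su$}\label{sec5}
In this section $p$, $q$, $A$, $\Phi$, $f$, $g$ are as in Theorem \ref{main} with $\Omega=B_{2\ell}$, where $\ell\ge\ell_0$, and $u\in H^{s,2}(B_{2\ell}|\R^n)$ is a weak solution of \eqref{eq}. In place of \eqref{cont}, we assume that some $a\in\mathcal T(\lambda,\ell)$ satisfies
\begin{equation}\label{close}
|A(x,y)-a(x-y)|\le\ell^{-s}\quad\text{for a.e.\ }x,y\in B_{2\ell}\text{ with }|x-y|<\ell .
\end{equation}
With $\chi$ as in Proposition \ref{mean}, we set
$$G=\chi\nabla^su,\qquad m=\M G\in L^2(\R^n),\qquad t_0=\|G\|_{L^1},\qquad q_0=\tfrac{2n}{n+2s}.$$
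To localize, we use the weight $d(x)=1-|x|$ and the open sets
$$O_t=\{x\in B_1 : d(x)^n\,m(x)>t\}.$$

\begin{lemma}\label{level}
There are $N>1$ and $C$, depending only on $n,s,\lambda$, such that for all $t>t_0$,
\begin{equation}\label{lev}
\int_{O_{Nt}}m^2\,dx\le C\int_{O_t}\big(\ell^{-2s}m^2+|\nabla^sg|^2\big)\,dx+C\|f\|_{L^{q_0}(O_t)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: comparison.} Let $w\in W_0^{s,2}(O_t)$ be given by Lemma \ref{Dir} with $b=a$, and put $v=u-w$, $W=\nabla^sw$. Testing \eqref{eq} with $w$, we find
$$\frac{[w]^2}{2\lambda^2}\le\E_a^\Phi(u,w)=\iint(a-A)\,\Phi(Du)\,Dw\,d\mu+\iint g\,Dw\,d\mu+\int fw\,dx .$$
In the first integral, the region $|x-y|<\ell$ contributes at most $2\lambda\ell^{-s}\|G\|_{L^2(O_t)}[w]$, by \eqref{close} and \eqref{pair}. By the Cauchy--Schwarz inequality and \eqref{Sob}, the remaining region contributes at most
$$2\lambda^2\iint_{|x-y|\ge\ell}|Du|\,|w(x)|\,d\mu\le C\ell^{-s}\int G\,|w|\,dx\le C\ell^{-s}\|G\|_{L^2(O_t)}[w].$$
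The other two integrals are estimated by \eqref{pair} and \eqref{Sob}. As $G\le m$ a.e., we obtain
\begin{equation}\label{energy}
\|W\|_{L^2}=[w]\le C\left(\ell^{-s}\|m\|_{L^2(O_t)}+\|\nabla^sg\|_{L^2(O_t)}+\|f\|_{L^{q_0}(O_t)}\right).
\end{equation}

\emph{Step 2: a pointwise bound.} We claim that
\begin{equation}\label{point}
G\le C\,(t\,d^{-n}+\M W)\quad\text{a.e.\ in }B_1 .
\end{equation}
On $B_1\setminus O_t$ this holds because $m\le td^{-n}$ there. Let $x\in O_t$ be a Lebesgue point of $\nabla^sv$ and of $W$. Choose $x'\notin O_t$ nearest to $x$, and put $r=|x-x'|/3$. Then $B_{3r}(x)\subset O_t$ and $\chi\nabla^sv\le G+W$, so Proposition \ref{mean} and \eqref{P} give
$$G(x)\le\nabla^sv(x)+W(x)\le C\,(P_r*G)(x)+C\M W(x).$$
If $3r\ge d(x)/2$, then $(P_r*G)(x)\le r^{-n}t_0\le Ct\,d(x)^{-n}$. Otherwise $x'\in B_1\setminus O_t$ and $d(x')\ge d(x)/2$, so that by \eqref{P},
$$(P_r*G)(x)\le C\,(P_r*G)(x')\le Cm(x')\le Ct\,d(x)^{-n}.$$
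This proves \eqref{point}.

\emph{Step 3: conclusion.} Let $x\in B_1$. For $\rho\le d(x)/2$ we average \eqref{point} over $B_\rho(x)$, where $d\ge d(x)/2$. For larger $\rho$, the mean of $G$ over $B_\rho(x)$ is at most $Ct_0\,d(x)^{-n}$. Hence, for some $N=N(n,s,\lambda)>1$,
$$m\le\tfrac N2\,(t\,d^{-n}+\M\M W)\quad\text{in }B_1.$$
On $O_{Nt}$ we have $Ntd^{-n}<m$, and therefore $m\le N\M\M W$ a.e.\ there. Now \eqref{lev} follows from the $L^2$ maximal theorem and \eqref{energy}.
\end{proof}

It remains to integrate over the levels.

\begin{theorem}\label{ball}
There are $\ell\ge\ell_0$ and $C$, depending only on $p,n,s,\lambda$, such that under the assumptions of this section with this value of $\ell$,
$$\|\nabla^su\|_{L^p(B_{1/2})}\le C\left(\|f\|_{L^q(B_1)}+\|\nabla^sg\|_{L^p(B_1)}+\|\nabla^su\|_{L^2(B_{2\ell})}\right).$$
\end{theorem}

\begin{proof}
For $k>0$ define $m_k=\min\{d^nm,k\}$ on $B_1$ and $J=\int_{B_1}m^2m_k^{p-2}\,dx$. Then $\|m_k\|_{L^p(B_1)}^p\le J<\infty$. With respect to the measure $(p-2)t^{p-3}dt$ on $(0,k)$, the set $\{t: x\in O_t\}$ has mass $m_k(x)^{p-2}$, and $\{t:x\in O_{Nt}\}$ has mass at least $(m_k(x)/N)^{p-2}$. We integrate \eqref{lev} against this measure, bounding its left-hand side by $\|m\|_{L^2}^2$ when $t\le t_0$. By Fubini's theorem, and by Minkowski's integral inequality with exponent $2/q_0>1$ for the term containing $f$,
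\begin{align*}
N^{2-p}J\le{}& t_0^{p-2}\|m\|_{L^2}^2+C\ell^{-2s}J\\
&+C\big\|m_k^{(p-2)/2}\,\nabla^sg\big\|_{L^2(B_1)}^2+C\big\|m_k^{(p-2)/2}f\big\|_{L^{q_0}(B_1)}^2 .
\end{align*}
Since $C$ and $N$ do not depend on $\ell$, we can fix $\ell$ with $C\ell^{-2s}\le N^{2-p}/2$ and absorb the second term. The first term is at most $C(p,n,\ell)\|G\|_{L^2}^p$. To the last two we apply H\"older's inequality with
$$\frac12=\frac{p-2}{2p}+\frac1p,\qquad\frac1{q_0}=\frac{p-2}{2p}+\frac1q .$$
The result is
$$J\le C\|G\|_{L^2}^p+C\left(\|\nabla^sg\|_{L^p(B_1)}^2+\|f\|_{L^q(B_1)}^2\right)J^{1-2/p}.$$
By Young's inequality,
$$\|m_k\|_{L^p(B_1)}\le J^{1/p}\le C\left(\|G\|_{L^2}+\|\nabla^sg\|_{L^p(B_1)}+\|f\|_{L^q(B_1)}\right).$$
Let $k\to\infty$ and note that $\nabla^su\le2^nd^nm$ a.e.\ in $B_{1/2}$.
\end{proof}

\section{Proof of the main result}
After a dilation, \eqref{cont} turns into \eqref{close}.

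\begin{proof}[Proof of Theorem \ref{main}]
Take $\ell$ from Theorem \ref{ball}. By \eqref{cont} there is $R>0$ with $2\ell R<\operatorname{dist}(U,\partial V)$ and $\omega(3\ell R)\le\ell^{-s}$. For $z\in\overline U$ put
\begin{align*}
u_z(x)&=u(z+Rx),& A_z(x,y)&=A(z+Rx,z+Ry),\\
f_z(x)&=R^{2s}f(z+Rx),& g_z(x,y)&=g(z+Rx,z+Ry).
\end{align*}
Then $u_z\in H^{s,2}(B_{2\ell}|\R^n)$ solves \eqref{eq} in $B_{2\ell}$ with coefficient $A_z$, data $f_z,g_z$ and the same $\Phi$. Define
$$a(h)=\frac1{|B_1|}\int_{B_1}A_z(\xi+h,\xi)\,d\xi\quad\text{for }|h|<\ell,$$
and $a(h)=0$ otherwise. By Fubini's theorem, $a\in\mathcal T(\lambda,\ell)$. Let $x,y\in B_{2\ell}$ with $|x-y|<\ell$, and let $\xi\in B_1$. The pair $(\xi+x-y,\xi)\in B_{2\ell}\times B_{2\ell}$ arises from $(x,y)$ by shifting both entries by $\xi-y$, and $|\xi-y|<3\ell$. So $A_z$ satisfies \eqref{close}, by the choice of $R$.

Applying Theorem \ref{ball} and scaling back, we obtain \eqref{est} with $B_{R/2}(z)$ in place of $U$. Finitely many of these balls cover $\overline U$, which proves \eqref{est}. Finally, if $\overline u_V$ is the mean of $u$ over $V$, then for $x\in V$,
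$$|u(x)-\overline u_V|^2\le\frac1{|V|}\int_V|u(x)-u(y)|^2dy\le\frac{(\operatorname{diam}V)^{n+2s}}{|V|}\,|\nabla^su(x)|^2 .$$
Thus $u\in L^p(U)$ as well, and $u\in H^{s,p}_{loc}(\Omega|\R^n)$.
\end{proof}

\appendix
\section{The constant has to depend on $\omega$}\label{app}
The reason is that the theorem fails for measurable coefficients. Nonlocal examples of this kind, modelled on that of Meyers, are constructed in \cite{BDKL}. The following one suffices here.

Let $n=1$, $0<\alpha<s<\frac12$, $\Phi(t)=t$ and $u(x)=\operatorname{sgn}(x)|x|^\alpha$. By homogeneity, $\nabla^su=c|x|^{\alpha-s}$ with $0<c<\infty$. This function lies in $L^2_{loc}(\R)$, but not in $L^p(B_1)$ for $p=1/(s-\alpha)>2$. Let $A(x,y)=1$ if $xy>0$ and $A(x,y)=\kappa$ otherwise. For $x\ne0$,
$$L_A^\Phi u(x)=\operatorname{sgn}(x)|x|^{\alpha-2s}\left(\int_0^\infty\frac{1-\tau^\alpha}{|1-\tau|^{1+2s}}\,d\tau+\kappa\int_0^\infty\frac{1+\tau^\alpha}{(1+\tau)^{1+2s}}\,d\tau\right),$$
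and both integrals converge absolutely. Substituting $\tau\mapsto1/\tau$ on $(1,\infty)$ turns the first into
$$\int_0^1\frac{(1-\tau^\alpha)(1-\tau^{2s-1-\alpha})}{(1-\tau)^{1+2s}}\,d\tau<0 .$$
So we can fix $\kappa>0$ with $L_A^\Phi u=0$ away from the origin. The function $\int|Du|\,|x-y|^{-1-2s}dy=c'|x|^{\alpha-2s}$ is locally integrable. Hence Fubini's theorem gives $\E_A(u,\varphi)=0$ for bounded $\varphi\in W_0^{s,2}(B_3)$, and by truncation for all $\varphi\in W_0^{s,2}(B_3)$.

Let $\lambda=\max\{\kappa,\kappa^{-1}\}$, and let $A_j\in\mathcal L_0(\lambda)$ be mollifications of $A$ with $A_j\to A$ a.e. Each $A_j$ satisfies \eqref{cont}. Lemma \ref{Dir} provides weak solutions $u_j=u-w_j$ of $L^\Phi_{A_j}u_j=0$ in $B_3$ with $[w_j]^2\le\lambda^2\E_{A_j-A}(u,w_j)$. By \eqref{pair} and dominated convergence, $[w_j]\to0$, so $\nabla^su_j\to\nabla^su$ in $L^2(B_3)$. If \eqref{est} held for $U=B_1$, $V=B_2$ with a constant independent of $j$, Fatou's lemma would give $\nabla^su\in L^p(B_1)$, which is false.

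\end{document}
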